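\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\begin{document}

\title{\bf Convergence of the PML method for electromagnetic scattering by open waveguide networks with backward modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

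\begin{abstract}
We consider time-harmonic electromagnetic scattering by a three-dimensional network of open waveguides, lying in a homogeneous cladding or on a substrate. The guides may be anisotropic and discontinuous, and their contrast is arbitrary. They may therefore carry backward modes, for which the classical perfectly matched layer (PML) fails. We construct an exactly matched layer that combines complex coordinate stretching with a correction of finite rank in each cross-section. For all frequencies outside a countable set, we prove that the limiting absorption principle holds, that the truncated PML problem is well posed uniformly in the thickness of the layer, and that its solution converges exponentially to the limiting absorption solution. The proof rests on a positivity estimate for the derivative of the PML operator with respect to the stretching parameter.
\end{abstract}

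\section{Introduction}

This paper studies the scattering of electromagnetic waves by an open waveguide network. Such a network consists of finitely many straight semi-infinite guides that leave a bounded junction in arbitrary directions. It is the basic model for bends, splitters and couplers in photonics. The guides have no walls, so the scattered field contains guided waves as well as radiation, and the medium is inhomogeneous up to infinity. Two questions arise. Does the solution with small absorption have a limit as the absorption tends to zero? Can this limit be computed on a bounded domain with an exponentially small error?

The usual truncation device is the perfectly matched layer (PML) of B\'erenger \cite{Ber}, which amounts to a complex stretching of the coordinates \cite{CW}. The stretching damps a wave according to the direction of its phase, whereas the physical solution is selected by the direction of the energy flux \cite{BFJ}. For guided modes of the scalar Helmholtz equation the two directions agree. For Maxwell's equations they can be opposite, and such \emph{backward modes} make the PML fail \cite{Loh}. Remedies are known for closed elastic waveguides \cite{SAC,BCL,HHNS}, where the transverse spectrum is discrete.

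Exponential convergence of the PML method has been proved for bounded scatterers in electromagnetic \cite{BW,BP}, elastic \cite{CXZ}, thermoelastic \cite{YWZ} and poroelastic \cite{YWZ2} media. It is also known for Maxwell's equations in two-layer media \cite{CZ,DJZ} and for a locally perturbed scalar periodic open waveguide \cite{KZ}. For scalar networks with smooth coefficients, Epstein and Mazzeo \cite{EM} obtained radiation conditions and the limiting absorption principle from Vasy's three-body theory, and proposed the extension to Maxwell's equations as a further direction; see also \cite{EMQV}. Trapped modes of scalar junctions are studied in \cite{ABFH}. An exponentially convergent complex scaling method for the scalar junction of two collinear guides in the plane is given in \cite{EGHQR}. For Maxwell's equations, the modes of a straight open guide are analyzed in \cite{JP} and perturbed stratified media in \cite{Wed}. We know of no limiting absorption principle or convergent PML for electromagnetic networks with general cores, and of no convergent PML for an open structure with backward modes.

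Our purpose is to answer both questions affirmatively for all frequencies outside a countable set (Theorems \ref{thm:count}, \ref{thm:lap} and \ref{thm:conv}). The junction may be any bounded, uniformly positive, lossless medium. The cross-sections are subject only to a unique continuation property, which holds, for example, when they are piecewise constant. We follow the plan used by Yin, Wei and Zhang \cite{YWZ} for thermoelastic waves. The coordinates are stretched through a small angle, which is the effect of the large parameter $\zeta$ in \cite{CXZ,YWZ}. The problem is solved at dissipative frequencies, and analyticity carries the information to real ones. The error is then bounded through the exponential decay of the PML extension.

For a network there is no explicit fundamental solution, and the stretching alone has the wrong sign on backward modes. The new step is to conjugate the stretched operator by an exponential weight that acts only on the amplitudes of these modes. Although the weight is unbounded, it changes the operator by a bounded term and does not change the solution in the physical region. The resulting operator satisfies a positivity estimate of Mourre type \cite{Mou}, which we prove by localization at infinity as in the many-body problem \cite{PSS}. The idea of letting the deformation follow the group velocity occurs in \cite{GN} for fibered operators and in \cite{SAC} for elastic plates. The independence of the solution from the stretching parameter is the argument of Aguilar and Combes \cite{AC}.

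Section 2 describes the model and its guided modes. Section 3 constructs the layer. In Section 4 we prove the well-posedness of the PML equation in the whole space and in the truncated domain. Section 5 contains the limiting absorption principle and the error estimate.

\section{Electromagnetic scattering problem}

Write $u=(E,H)$ and $A(\xi)u=(-\xi\times H,\xi\times E)$. For real $\xi$ the matrix $A(\xi)$ is real symmetric with norm $|\xi|$. The operator
\[
Du=A(-i\na)u=(i\curl H,-i\curl E)
\]
is self-adjoint in $L^2(\R^3)^6$ with domain $V=H(\curl;\R^3)^2$. For Lipschitz $\chi$ we have $D(\chi u)=\chi Du-iA(\na\chi)u$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms. Maxwell's equations read
\begin{equation}\label{max}
(D-\om m)u=f\quad\text{in }\R^3,
\end{equation}
where $f\in L^2(\R^3)^6$ has compact support. Here $m(x)$ is a measurable Hermitian $6\times6$ matrix with $0<m_-I\le m\le m_+I$. For ordinary media $m=\diag(\varepsilon,\mu)$. If $\Ip\om>0$, then \eqref{max} has a unique solution $u_\om\in V$.

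The background $m_\infty$ equals $I$ in the substrate $x_3<0$ and $\diag(\varepsilon_cI_3,I_3)$ in the cover $x_3>0$, where $0<\varepsilon_c\le1$. The case $\varepsilon_c=1$ is a homogeneous cladding. The arms of the network point in distinct unit directions $e_1,\dots,e_N$, and we write $x=x_j'+y_je_j$ with $x_j'\perp e_j$. Fix $0<\delta\le1/3$ so small that the cones
\[
\cC_j=\{|x_j'|\le3\delta y_j\}
\]
meet each other only at the origin. If $e_j$ is not horizontal, we also require that $\cC_j$ meet the plane $x_3=0$ only at the origin. On $\cC_j$ the background is then a function $m_j^\infty(x_j')$, which is either constant or constant on each of two half-planes. We set $n_j=\sqrt{\varepsilon_c}$ if $e_j$ points into the cover, and $n_j=1$ otherwise.

We assume that there are $r,R>0$ and matrices $m_j(x_j')$, with the same bounds as $m$ and equal to $m_j^\infty$ for $|x_j'|>r$, such that
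\[
m=m_j(x_j')\ \text{ in }\cC_j\setminus B_R,\qquad m=m_\infty\ \text{ outside }B_R\cup\cC_1\cup\dots\cup\cC_N .
\]
Here $B_R=\{|x|<R\}$. Parallel guides count as one arm. The radius $R$ may be increased at will. We take it so large that $f$ is supported in $B_R$ and that
\[
\{|x_j'|\le2r,\ y_j>0\}\setminus B_R\subset\{|x_j'|<\delta y_j\}.
\]

When one arm is considered, we drop the index of $x'$ and $y$. Put $S=S_j=A(e_j)$, $D'=A(-i\na_{x'})$ and
\[
T_j(\eta,\om)=D'+\eta S-\om m_j .
\]
This operator acts in $L^2(\R^2)^6$ on the domain of the self-adjoint operator $D'$. For $\om>0$ and $\eta\in\R$, a \emph{mode} with wavenumber $\eta$ is a nonzero $v\in\ker T_j(\eta,\om)$. Then $v(x')e^{i\eta y}$ solves Maxwell's equations in the straight guide. Its \emph{flux} is
\[
(Sv,v)=2\Rp\int_{\R^2}(E\times\overline H)\cdot e_j\,dx'.
\]
The mode is \emph{forward} if $\eta(Sv,v)>0$ and \emph{backward} if $\eta(Sv,v)<0$. Throughout we make the following unique continuation assumption:
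\begin{equation}\tag{U}\label{U}
\text{no mode vanishes on a half-plane.}
\end{equation}
It holds if each $m_j$ is piecewise constant with finitely many piecewise smooth interfaces. Indeed, a mode is analytic in each piece. If it vanishes on one side of an interface, it solves the constant coefficient system of the other side across that interface, and so vanishes there too. See \cite{BCT} for piecewise Lipschitz coefficients.

\begin{remark}\rm
This class contains guides with backward modes. Take $\varepsilon_c=1$ and $m_j=nI+bS$ for $|x'|<r$, where $1<b<n$. Let $\om=1$ and $1<\eta<b$. In the core the equation is that of the medium $nI$ with wavenumber $\eta-b<0$. Put $k^2=n^2-(b-\eta)^2$ and $h^2=\eta^2-1$. Consider an azimuthal electric field with continuous profile $g$, equal to $J_1(k|x'|)$ in the core and to a multiple of $K_1(h|x'|)$ outside. It gives a mode when
\[
\frac{kJ_0(kr)}{nJ_1(kr)}=-\frac{hK_0(hr)}{K_1(hr)},
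\]
which happens for arbitrarily large $r$. The flux is
\[
\frac{2(\eta-b)}n\int_{|x'|<r}g^2\,dx'+2\eta\int_{|x'|>r}g^2\,dx'.
\]
The first integral grows like $r$ and the second stays bounded, so the mode is backward for large $r$. For dielectric structures with backward modes, see \cite{Loh}.
\end{remark}

We begin with a version of the standard local compactness property of Maxwell's equations.

\begin{lemma}\label{lem:comp}
Let $\om>0$, and let $T$ be $D-\om m$ or $T_j(\eta,\om)$ with $\eta\in\R$. If $v_k\rightharpoonup v$ and $Tv_k\to0$ in $L^2$, then $Tv=0$ and $v_k\to v$ in $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Clearly $Tv=0$, so we may assume $v=0$. In the case of $T_j$, replace $m$ by $m_j$ and $\na$ by $\na_{x'}+i\eta e_j$ below. For real $\chi\in C_0^\infty$ the fields $\chi v_k$ and their curls are bounded in $L^2$. Treating the electric and magnetic parts separately, write $\chi v_k=\na p_k+g_k$ with
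\[
p_k=-(1-\Delta)^{-1}\Div(\chi v_k),\qquad g_k=(1-\Delta)^{-1}(1+\curl\curl)(\chi v_k).
\]
Both sequences tend to zero weakly in $H^1$, hence strongly in $L^2_{\rm loc}$. Since $D$ annihilates gradients,
\[
(m\chi v_k,\chi v_k)=(mv_k,\na(\chi p_k))+o(1)=-\om^{-1}(Tv_k,\na(\chi p_k))+o(1)\to0. \qedhere
\]
\end{proof}

The next lemma locates the wavenumbers of the modes. The analyticity argument in part (iii) goes back to Weder \cite{Wed}.

\begin{lemma}\label{lem:modes}
Let $\om>0$ and $\eta\in\R$.
\begin{enumerate}
\item[\rm(i)] If $|\eta|>n_j\om$, then $D'+\eta S-\om m_j^\infty$ is invertible and $T_j(\eta,\om)$ is Fredholm.
\item[\rm(ii)] If $|\eta|\ge2m_+\om$, then $\|T_j(\eta,\om)v\|\ge c\|v\|$, with $c>0$ independent of $\eta$.
\item[\rm(iii)] There is no mode with $|\eta|<n_j\om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_\eta=D'+\eta S$ with $\eta\ne0$, and let $a(x')\le\nu I$ be a uniformly positive Hermitian matrix. The Fourier transform gives $\dist(v,\ker D_\eta)\le|\eta|^{-1}\|D_\eta v\|$. If $v$ is orthogonal to $\ker D_\eta$ for the product $(a\,\cdot,\cdot)$, it follows that
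\[
(av,v)\le\nu\dist(v,\ker D_\eta)^2\le\nu^2\eta^{-2}(a^{-1}D_\eta v,D_\eta v).
\]
The operator $a^{-1}D_\eta$ is self-adjoint for this product, and hence
\begin{equation}\label{gap}
a^{-1}D_\eta\ \text{ has no spectrum in }(0,|\eta|/\nu).
\end{equation}
Taking $a=m_j$ gives (ii).

A rescaling of $E$, $H$ and $\om$ reduces an arm in the cover to the case $m_j^\infty=I$. So we may assume $n_j=1$ and $m_j^\infty\le I$, and \eqref{gap} gives the first part of (i). Suppose $v_k\rightharpoonup0$ and $T_j(\eta,\om)v_k\to0$. By Lemma \ref{lem:comp}, $(m_j-m_j^\infty)v_k\to0$, and the first part gives $v_k\to0$. By Weyl's criterion, $T_j(\eta,\om)$ is Fredholm.

For (iii), choose coordinates $x'=(t_1,t_2)$ such that $m_j^\infty=I$ for $t_2<0$ and $m_j^\infty=\diag(\varepsilon I_3,I_3)$ for $t_2>0$, with $\varepsilon\le1$. Let $v$ be a mode with $|\eta|<\om$. Multiply it by a smooth function that vanishes for $|x'|\le r$ and equals $1$ for $|x'|\ge2r$. The product solves the background equation with a source supported in $|x'|\le2r$. Take the Fourier transform $t_1\to\xi$ and eliminate the two components in the direction of $t_2$. For almost every $\xi$, the other four components form an $L^2(\R)$ solution $\Psi(\xi,\cdot)$ of
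\[
\partial_{t_2}\Psi=M_\pm(\xi)\Psi+g(\xi,t_2),\qquad\pm t_2>0 .
\]
The matrices $M_\pm$ are polynomial in $\xi$, and $g$ is entire in $\xi$ and supported in $|t_2|\le2r$. With $s=\xi^2+\eta^2$ we have
\[
M_-^2=(s-\om^2)I,\qquad M_+^2=(s-\varepsilon\om^2)I.
\]

Let $\Psi_0$ be the solution that vanishes for $t_2<-2r$. It is entire in $\xi$. For $s<\om^2$, no nonzero solution is square integrable on $(-\infty,-2r)$. Thus $\Psi=\Psi_0$ for almost all such $\xi$. If $\varepsilon=1$, this forces $\Psi_0(\xi,2r)=0$ on an interval, hence for all $\xi$. If $\varepsilon<1$, it forces
\[
\bigl(M_+(\xi)+\sqrt{s-\varepsilon\om^2}\,\bigr)\Psi_0(\xi,2r)=0
\]
for $\varepsilon\om^2<s<\om^2$, hence by analyticity whenever $s>\varepsilon\om^2$. In both cases $\Psi_0(\xi,\cdot)\in L^2(\R)$ for $s>\om^2$. For these $\xi$ the $L^2$ solution is unique, by the argument for \eqref{gap} in one variable with $\sqrt s$ in place of $|\eta|$. So $\Psi=\Psi_0$ almost everywhere, and $v$ vanishes for $t_2<-2r$. This contradicts \eqref{U}.
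\end{proof}

We call a frequency $\om>0$ \emph{regular} if the following conditions hold:
\begin{enumerate}
\item[(R1)] $D-\om m$ is injective on $V$;
\item[(R2)] in each arm, every mode with $|\eta|=n_j\om$ is forward;
\item[(R3)] in each arm, every mode with $|\eta|>n_j\om$ has nonzero flux.
\end{enumerate}
Backward modes are thus allowed, and regularity does not depend on $R$.

\begin{theorem}\label{thm:count}
All but countably many frequencies $\om>0$ are regular.
\end{theorem}

\begin{proof}
Condition (R1) fails only at eigenvalues of $m^{-1}D$, which is self-adjoint for the product $(m\,\cdot,\cdot)$. These are countable.

Suppose that $v$ is a mode with $\eta=\pm n_j\om$ and $\|v\|=1$ that is not forward. With $g=m_j\mp n_jS$ we have $D'v=\om gv$ and $(gv,v)\ge m_-$. Two such modes $v,v'$ with the same sign and different frequencies satisfy $(gv,v')=0$. Hence $(g(v-v'),v-v')\ge2m_-$, so their distance is bounded below. By separability, (R2) fails for only countably many $\om$.

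For (R3), consider the self-adjoint analytic family $m_j^{-1}(D'+\eta S)$. By Lemma \ref{lem:modes}(i), its spectrum in the region $0<\om<|\eta|/n_j$ consists of isolated eigenvalues of finite multiplicity. By Rellich's theorem \cite[Chapter VII]{Kato}, near each point of this region the eigenvalues are given by finitely many real analytic functions $\om_a(\eta)$, with analytic eigenvectors $\phi_a(\eta)$ that are orthonormal for $(m_j\cdot,\cdot)$. Differentiating the eigenvalue equation gives
\[
(S\phi_a,\phi_b)=\om_a'\delta_{ab}\quad\text{whenever }\om_a(\eta)=\om_b(\eta).
\]
A mode with zero flux can therefore occur only at a critical value of some $\om_a$, or where two different functions $\om_a,\om_b$ cross. This gives countably many frequencies in each neighborhood, and countably many neighborhoods cover the region.
\end{proof}

\begin{remark}[Constants]\rm
From now on $\om_0$ is a fixed regular frequency and $T_0=D-\om_0m$. The positive constants $c$ and $C$ may depend on the medium, on $\om_0$, on $R$ and on the fixed choices made in Section 3. They do not depend on $f$ or on the PML parameters $\theta$ and $d$ introduced below.
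\end{remark}

\section{The PML method for open waveguide networks}

Choose smooth functions $\psi(x')$ and $\psi_0(x)$ with values in $[0,1]$. We require $\psi=1$ for $|x'|\le r$ and $\psi=0$ for $|x'|\ge2r$, and $\psi_0=1$ on $B_R$ and $\psi_0=0$ outside $B_{2R}$. Let $X_j(x)=x-\psi(x_j')x_j'$, and define the smooth vector field
\[
X=(1-\psi_0)X_j\ \text{ in }\cC_j,\qquad X=(1-\psi_0)x\ \text{ outside the cones}.
\]
It is axial in the cores, radial away from them, and tangent to the plane $x_3=0$. Its gradient is bounded. For small complex $z$ we introduce the stretched coordinates and the stretched medium
\[
\Phi_z(x)=x+zX(x),\qquad G_z=\na\Phi_z,\qquad m_z=(\det G_z)\,G_z^{-1}mG_z^{-\top},
\]
where $G_z$ acts on $E$ and $H$ separately.

For small real $z$, the map $\Phi_z$ is a diffeomorphism that fixes $B_R$ pointwise and preserves the substrate and the cover. It maps each core onto itself without changing $x_j'$. Hence $m\circ\Phi_z=m$. The transformation rule for the curl gives
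\begin{equation}\label{pull}
(D-\om m_z)\bigl(G_z^\top\,u\circ\Phi_z\bigr)=(\det G_z)\,G_z^{-1}\bigl[(D-\om m)u\bigr]\circ\Phi_z .
\end{equation}
The matrix
\[
q=\partial_zm_z\big|_{z=0}=(\Div X)m-(\na X)m-m(\na X)^\top
\]
is bounded and Hermitian. It equals $m$ on any open set where $X=x$.

Define $m_{j,z}$ and $q_j$ in the same way from $m_j$ and $X_j$. They depend only on $x'$, and they coincide with $m_z$ and $q$ on $\cC_j\setminus B_{2R}$. For $|x'|>2r$ we have $m_{j,z}=(1+z)m_j^\infty$ and $q_j=m_j$. Formula \eqref{pull} also holds for the straight guide.

The following lemma shows that the stretching has the wrong sign exactly on the backward modes.

\begin{lemma}\label{lem:vir}
Every mode at frequency $\om_0$ with wavenumber $\eta$ satisfies
\begin{equation}\label{vir}
\om_0(q_jv,v)=\eta(Sv,v).
\end{equation}
Suppose that $\eta_k\in\R$, $(m_jv_k,v_k)=1$ and $T_j(\eta_k,\om_0)v_k\to0$. Then, along a subsequence, $\eta_k\to\eta$, $v_k\rightharpoonup v\in\ker T_j(\eta,\om_0)$, and
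\begin{equation}\label{lim}
\om_0(q_jv_k,v_k)\to\eta(Sv,v)+\om_0\bigl[1-(m_jv,v)\bigr].
\end{equation}
The last bracket is nonnegative.
\end{lemma}

\begin{proof}
For small real $z$, the pullback of $ve^{i\eta y}$ in the straight guide has the form $v_z(x')e^{i(1+z)\eta y}$, and $v_z\to v$ in $L^2$ as $z\to0$. By \eqref{pull},
\[
\bigl(D'+(1+z)\eta S-\om_0m_{j,z}\bigr)v_z=0.
\]
Pair this with $v$ and use the self-adjointness of $T_j(\eta,\om_0)$. We get
\[
\bigl([z\eta S-\om_0(m_{j,z}-m_j)]v_z,v\bigr)=0.
\]
Dividing by $z$ and letting $z\to0$ gives \eqref{vir}.

The sequence $\eta_k$ is bounded by Lemma \ref{lem:modes}(ii). Pass to a subsequence with $\eta_k\to\eta$ and $v_k\rightharpoonup v$. Then $T_j(\eta,\om_0)v_k\to0$, so $v_k\to v$ locally by Lemma \ref{lem:comp}. Since $q_j-m_j$ has compact support,
\[
(q_jv_k,v_k)\to1+((q_j-m_j)v,v).
\]
Now \eqref{vir} gives \eqref{lim}. The bracket is nonnegative by weak lower semicontinuity.
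\end{proof}

Let $\cB_j$ be the set of wavenumbers of the backward modes of arm $j$ at frequency $\om_0$.

\begin{lemma}\label{lem:poles}
The set $\cB_j$ is finite and contained in $\{|\eta|>n_j\om_0\}$. For $\beta\in\cB_j$, the kernel of $T_j(\beta,\om_0)$ has a finite basis $\{\phi_{\beta a}\}$ with
\[
(S\phi_{\beta a},\phi_{\beta b})=\sigma_\beta\delta_{ab},\qquad\sigma_\beta=-\operatorname{sgn}\beta.
\]
The function $\eta\mapsto T_j(\eta,\om_0)^{-1}$ has a simple pole at $\beta$, with residue $\sigma_\beta\sum_a(\cdot,\phi_{\beta a})\phi_{\beta a}$.
\end{lemma}

\begin{proof}
The inclusion follows from Lemma \ref{lem:modes}(iii) and (R2). Let $\beta$ be any wavenumber of a mode with $|\beta|>n_j\om_0$, and let $\Pi$ be the orthogonal projection onto the kernel of the self-adjoint Fredholm operator $T_j(\beta,\om_0)$. By (R3), the flux is a definite form on this kernel. The Schur complement of $T_j(\eta,\om_0)$ on the kernel is
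\[
(\eta-\beta)\Pi S\Pi+O(|\eta-\beta|^2).
\]
So $\beta$ is an isolated simple pole with residue $(\Pi S\Pi)^{-1}\Pi$. For $\beta\in\cB_j$ this is the stated operator.

By Lemma \ref{lem:modes}(ii), $\cB_j$ can now accumulate only at $\pm n_j\om_0$. Suppose it does, and apply Lemma \ref{lem:vir} to the corresponding normalized backward modes. The left side of \eqref{lim} is negative by \eqref{vir}. The right side is positive: it equals $\om_0$ if $v=0$, and otherwise $v$ is forward by (R2). This is a contradiction.
\end{proof}

We shall use the Combes--Thomas argument \cite{CT} in the following form. Let $T$ be the sum of $D$ or $D'$ and a bounded operator, with $\|T^{-1}\|\le M$. Let $w\ge0$ be Lipschitz, and suppose that the bounded operator commutes with all bounded functions of $w$. Then
\begin{equation}\label{CT}
\|e^{\tau w}T^{-1}g\|\le2M\|e^{\tau w}g\|\quad\text{if }\tau\ge0\text{ and }2\tau M\|\na w\|_\infty\le1 .
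\end{equation}
For bounded $w$ this follows from $e^{\tau w}Te^{-\tau w}=T+i\tau A(\na w)$. In general one applies that case to $\min(w,k)$ and lets $k\to\infty$.

Around each $\beta\in\cB_j$ choose a small circle $\Gamma_\beta$. On the closed disc that it bounds, we require $D'+\eta S-\om_0m_j^\infty$ to be invertible, and $T_j(\eta,\om_0)$ to be invertible except at $\beta$. For $(z,\om)$ near $(0,\om_0)$ define
\begin{equation}\label{Lam}
\La_j(z,\om)=\sum_{\beta\in\cB_j}\frac{\sigma_\beta}{2\pi i}\oint_{\Gamma_\beta}(D'+\eta S-\om m_{j,z})^{-1}d\eta .
\end{equation}
This bounded operator depends analytically on $(z,\om)$. It has finite rank by the analytic Fredholm theorem. By Lemma \ref{lem:poles},
\begin{equation}\label{Lam0}
\La_j^0:=\La_j(0,\om_0)=\sum_{\beta,a}(\cdot,\phi_{\beta a})\phi_{\beta a}\ge0 .
\end{equation}

\begin{lemma}\label{lem:Lam}
Let $T'=D'-\om m_{j,z}$. Then $\La_j$ maps into the domain of $D'$, and $T'\La_jS=S\La_jT'$ on that domain. There is $\gamma>0$ such that, uniformly for $(z,\om)$ near $(0,\om_0)$,
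\begin{equation}\label{loc}
\|1_{\{|x'|>t\}}\La_j\|+\|\La_j1_{\{|x'|>t\}}\|\le Ce^{-\gamma t},\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(\eta)=(T'+\eta S)^{-1}$. Then $T'F=I-\eta SF$ and $FT'=I-\eta FS$. Thus $T'FS-SFT'=S-S=0$, and integration gives the first claim.

Let $F^\infty=(D'+\eta S-\om(1+z)m_j^\infty)^{-1}$ and $Y=\om[m_{j,z}-(1+z)m_j^\infty]$. Then
\[
F=F^\infty+F^\infty YF=F^\infty+FYF^\infty .
\]
The first term is analytic inside the circles and does not contribute to \eqref{Lam}. The matrix $Y$ is supported in $|x'|\le2r$. By \eqref{CT}, applied to $F^\infty$ and to its adjoint, $e^{\gamma|x'|}F^\infty Y$ and $YF^\infty e^{\gamma|x'|}$ are uniformly bounded for small $\gamma$. This proves \eqref{loc}.
\end{proof}

We now construct the correction. Let $0\le\chi_j\le1$ be smooth away from the origin and homogeneous of degree zero. We require $\chi_j=1$ for $|x_j'|\le\delta y_j$, and that $\chi_j$ be supported in $\{|x_j'|\le2\delta y_j\}$. Put $\rho_j=\max(y_j-2R,0)$ and $\rho_j'=1_{\{y_j>2R\}}$. In each cross-section $y_j=\text{const}>2R$ define the operators
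\[
\cL_j=\chi_j\La_j\chi_j,\qquad \cE_j=A(\na\chi_j)\La_jS_j\chi_j+\chi_jS_j\La_jA(\na\chi_j).
\]
By \eqref{loc}, their norms in that cross-section satisfy
\begin{equation}\label{small}
\|\cL_j\|\le C,\qquad\|\cL_j-\La_j\|+\|\cE_j\|\le Ce^{-\gamma\delta y_j}.
\end{equation}
Fix $\lambda>0$ larger than $|\beta|$ for all $\beta\in\cB_1\cup\dots\cup\cB_N$, and set $\kappa=-i\lambda z$. Define the weights
\[
W=\exp\Bigl(\kappa\sum_j\rho_j\cL_jS_j\Bigr),\qquad\widetilde W=\exp\Bigl(\kappa\sum_j\rho_jS_j\cL_j\Bigr)
\]
and the correction
\begin{equation}\label{K}
\cK(z,\om)=-i\sum_j\Bigl[\kappa\rho_j'S_j\cL_jS_j+\int_0^\kappa e^{-t\rho_jS_j\cL_j}\rho_j\cE_j\,e^{t\rho_j\cL_jS_j}dt\Bigr].
\end{equation}
The terms belonging to different arms act on disjoint sets. The weights are invertible on $L^2_{\rm loc}$ and do not change a field in $B_{2R}$. In the cross-section $y_j=y$, they and their inverses have norm at most $e^{C|z|y}$. The \emph{PML operator} is
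\begin{equation}\label{P}
P(z,\om)=D-\om m_z+\cK(z,\om).
\end{equation}

\begin{lemma}\label{lem:conj}
Near $(0,\om_0)$, the operator $\cK(z,\om)$ is bounded on $L^2(\R^3)^6$ and analytic in $(z,\om)$. If $u$ and $Du$ belong to $L^2_{\rm loc}$, then so do $W^{\pm1}u$ and $DW^{\pm1}u$, and
\begin{equation}\label{conj}
P(z,\om)u=\widetilde W^{-1}(D-\om m_z)Wu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{small}, the integrand in \eqref{K} has norm at most $Cye^{(C|z|-\gamma\delta)y}$ in the cross-section $y_j=y$. For small $|z|$ this is bounded in $y$, which proves the first claim.

Let $T=D-\om m_z$. On $\cC_j\cap\{y_j\ge2R\}$ it coincides with $T^j=-iS\partial_y+T'$, and Lemma \ref{lem:Lam} gives $T^j\La_jS=S\La_jT^j$. Commuting $T^j$ successively with $\rho_j\chi_j$, $\La_jS$ and $\chi_j$, we obtain
\begin{equation}\label{comm}
T(\rho_j\cL_jS_j)u-(\rho_jS_j\cL_j)Tu=-i\bigl(\rho_j'S_j\cL_jS_j+\rho_j\cE_j\bigr)u .
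\end{equation}
This holds for smooth $u$, and by mollification whenever $u,Du\in L^2_{\rm loc}$. In particular, $\rho_j\cL_jS_j$ acts boundedly, in the graph norm of $D$, on fields in any bounded part $\{y_j<Y\}$ of the cone. So the exponential series converge in that norm.

We may therefore differentiate $e^{-t\rho_jS_j\cL_j}Te^{t\rho_j\cL_jS_j}$ in $t$, insert \eqref{comm}, and integrate from $0$ to $\kappa$. The term containing $\rho_j'$ is independent of $t$, because
\[
e^{-t\rho_jS_j\cL_j}S_j\cL_jS_je^{t\rho_j\cL_jS_j}=S_je^{-t\rho_j\cL_jS_j}\cL_jS_je^{t\rho_j\cL_jS_j}=S_j\cL_jS_j .
\]
This gives \eqref{conj}.
\end{proof}

We shall take $z=i\theta$ with $\theta>0$, so that $\kappa=\lambda\theta$. The stretching then amplifies a backward mode in the direction of its flux at the rate $|\beta|\theta$. The first term of \eqref{K} damps it at the larger rate $\lambda\theta$. The second term decays exponentially along the arm, and it makes the layer exactly matched despite the cutoff $\chi_j$. If there are no backward modes, then $\cK=0$ and \eqref{P} is a classical PML.

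\section{The PML equation in the whole space and in the truncated domain}

For a thickness $d\ge3$ let $\Omega_d=B_{R+d}$ and $\Sigma_d=\Omega_d\setminus B_{R+d-1}$. We close the layer by an absorbing lining of unit width and a perfect conductor. The truncated PML problem is
\begin{equation}\label{trunc}
\begin{aligned}
Du_d-\om_0m_{i\theta}u_d+\cK(i\theta,\om_0)u_d-i1_{\Sigma_d}u_d&=f&&\text{in }\Omega_d,\\
\nu\times E_d&=0&&\text{on }\partial\Omega_d,
\end{aligned}
\end{equation}
where $u_d=(E_d,H_d)$ and $\nu$ is the outward normal. The operator $\cK$ is applied to the extension of $u_d$ by zero. On
\[
V_d=H_0(\curl;\Omega_d)\times H(\curl;\Omega_d)
\]
the operator $D$ is self-adjoint. We write $P_d(i\theta,\om)$ for the operator in \eqref{trunc}, with domain $V_d$ and with $\om$ in place of $\om_0$. We also allow $d=\infty$, with $\Omega_\infty=\R^3$, $\Sigma_\infty=\emptyset$, $V_\infty=V$ and $P_\infty=P$.

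The operator $P-D$ is bounded and analytic, and it equals $-\om m$ at $z=0$. Hence
\begin{equation}\label{taylor}
P(z,\om)=T_0-(\om-\om_0)m-zQ+O\bigl(|z|^2+|z||\om-\om_0|\bigr)
\end{equation}
in operator norm, where
\[
Q=\om_0q+\lambda\sum_j\bigl(\rho_j'S_j\cL_jS_j+\rho_j\cE_j\bigr)\Big|_{(z,\om)=(0,\om_0)} .
\]
By \eqref{Lam0} and \eqref{small}, $Q$ is bounded and self-adjoint. We show that it is positive on approximate solutions of $T_0u=0$, first for a straight guide.

\begin{lemma}\label{lem:fiber}
For all $\eta\in\R$ and all $v$ in the domain of $D'$,
\begin{equation}\label{fiber}
\om_0(q_jv,v)+\lambda(\La_j^0Sv,Sv)\ge c\|v\|^2-C\|T_j(\eta,\om_0)v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{fiber} fails with $c=1/k$ and $C=k$ for every $k$. Its left side is a bounded form. So there are $\eta_k$ and $v_k$ with $(m_jv_k,v_k)=1$ and $T_j(\eta_k,\om_0)v_k\to0$, along which the left side has upper limit at most $0$. Apply Lemma \ref{lem:vir}. Since $\La_j^0$ has finite rank, the left side converges along a subsequence to
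\[
\eta(Sv,v)+\lambda(\La_j^0Sv,Sv)+\om_0\bigl[1-(m_jv,v)\bigr].
\]
This is positive if $v=0$ or if $v$ is a forward mode. Otherwise $v$ is backward, by Lemma \ref{lem:modes}(iii), (R2) and (R3). Then $\eta\in\cB_j$, and
\[
(\La_j^0Sv,Sv)\ge\sum_a|(Sv,\phi_{\eta a})|^2=|(Sv,v)|.
\]
The limit is thus at least $(\lambda-|\eta|)|(Sv,v)|>0$. Every case gives a contradiction.
\end{proof}

Fix real functions $\varphi_0,\dots,\varphi_N$, smooth away from the origin and homogeneous of degree zero, with $\sum_j\varphi_j^2=1$. For $j\ge1$ we require $\varphi_j$ to be supported in $\cC_j$ and to equal $1$ on $\{|x_j'|\le2\delta y_j\}$.

\begin{lemma}[Positivity lemma]\label{lem:pos}
For $3\le d\le\infty$ and $u\in V_d$, extended by zero,
\begin{equation}\label{pos}
(Qu,u)\ge c\|u\|^2-C\|T_0u\|_{L^2(\Omega_d)}^2-C\|u\|_{L^2(\Sigma_d)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $d=\infty$ first. If the estimate fails, there are $u_k\in V$ with
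\[
\|u_k\|=1,\qquad T_0u_k\to0,\qquad\limsup(Qu_k,u_k)\le0.
\]
By (R1) and Lemma \ref{lem:comp}, $u_k\to0$ in $L^2_{\rm loc}$. Choose $t_k\to\infty$ so slowly that $\|u_k\|_{L^2(B_{2t_k})}\to0$. Cutting off between the radii $t_k$ and $2t_k$ changes $u_k$ and $T_0u_k$ by $o(1)$. So we may assume that $u_k=0$ in $B_{t_k}$.

Put $u_{kj}=\varphi_ju_k$. Then $T_0u_{kj}\to0$, since $|\na\varphi_j|\le C/|x|$. The nonlocal part of $Q$ in arm $j$ acts only where $\varphi_j=1$. Therefore
\[
(Qu_k,u_k)=\sum_{j=0}^N(Qu_{kj},u_{kj}).
\]
For large $k$ we have $Qu_{k0}=\om_0mu_{k0}$, so the term $j=0$ is at least $c\|u_{k0}\|^2$. For $j\ge1$, \eqref{small} gives
\[
(Qu_{kj},u_{kj})=\om_0(q_ju_{kj},u_{kj})+\lambda(\La_j^0S_ju_{kj},S_ju_{kj})+o(1).
\]
Moreover $T_0u_{kj}=(D-\om_0m_j)u_{kj}$. Take the Fourier transform in $y_j$ and integrate \eqref{fiber} over $\eta$. This shows that the $j$-th term is at least $c\|u_{kj}\|^2-o(1)$. Summing, we get $\liminf(Qu_k,u_k)\ge c$, a contradiction.

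For finite $d$, take $\chi\in C_0^\infty(\Omega_d)$ with $0\le\chi\le1$, $\chi=1$ outside $\Sigma_d$ and $|\na\chi|\le2$. Then $\chi u\in V$, and
\[
\|u-\chi u\|\le\|u\|_{L^2(\Sigma_d)},\qquad\|T_0(\chi u)\|\le\|T_0u\|_{L^2(\Omega_d)}+2\|u\|_{L^2(\Sigma_d)}.
\]
Apply the case $d=\infty$ to $\chi u$. The boundedness of $Q$ and Young's inequality give \eqref{pos}.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{thm:stab}
There is $\theta_0>0$ with the following property. If $0<\theta\le\theta_0$, $|\om-\om_0|\le\theta_0$, $\Ip\om\ge0$ and $3\le d\le\infty$, then $P_d(i\theta,\om):V_d\to L^2(\Omega_d)^6$ is bijective and
\begin{equation}\label{stab}
\|u\|\le C\theta^{-1}\|P_d(i\theta,\om)u\|,\qquad u\in V_d.
\end{equation}
\end{theorem}

\begin{proof}
Write $P_d=P_d(i\theta,\om)$ and take all norms over $\Omega_d$. By \eqref{taylor},
\begin{align*}
-\Ip(P_du,u)&\ge\theta(Qu,u)+\|u\|_{L^2(\Sigma_d)}^2-C\theta\theta_0\|u\|^2,\\
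\|T_0u\|&\le\|P_du\|+\|u\|_{L^2(\Sigma_d)}+C\theta_0\|u\| .
\end{align*}
Combining these with \eqref{pos} gives
\[
\|P_du\|\,\|u\|+C\theta\|P_du\|^2\ge\theta(c-C\theta_0)\|u\|^2+(1-C\theta)\|u\|_{L^2(\Sigma_d)}^2 .
\]
For small $\theta_0$ this implies \eqref{stab}.

The adjoint $P_d^*$ also has domain $V_d$. It satisfies the same two inequalities, with $\Ip(P_d^*u,u)$ on the left of the first. So it is injective, and the closed range of $P_d$ is the whole space.
\end{proof}

\section{Convergence analysis of the PML method}

We first show that the untruncated layer is exactly matched. This also establishes the existence of the physical solution.

\begin{theorem}[Limiting absorption principle]\label{thm:lap}
Let $\om_0$ be regular and let $f\in L^2(\R^3)^6$ have compact support. As $\om\to\om_0$ with $\Ip\om>0$, the solutions $u_\om$ converge in $H_{\rm loc}(\curl;\R^3)^2$ to a solution $u$ of \eqref{max} at the frequency $\om_0$. For $0<\theta\le\theta_0$,
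\begin{equation}\label{match}
u=P(i\theta,\om_0)^{-1}f\quad\text{in }B_R .
\end{equation}
Moreover, the operator $1_{B_R}(D-\om m)^{-1}1_{B_R}$ continues analytically from $\Ip\om>0$ to a neighborhood of $\om_0$.
\end{theorem}

\begin{proof}
Fix $\om$ with $\Ip\om>0$ and $|\om-\om_0|\le\theta_0$. The operator $P(z,\om)$ is invertible at $z=0$, where it equals $D-\om m$. By Theorem \ref{thm:stab} it is invertible on the rest of the segment $[0,i\theta_0]$. So $P(z,\om)^{-1}$ is analytic in a connected open neighborhood of this segment.

By \eqref{CT}, $e^{\tau|x|}u_\om\in L^2$ for some $\tau>0$ depending on $\om$. Let $z$ be real and small compared with $\tau$, and put
\[
v=W^{-1}\bigl(G_z^\top\,u_\om\circ\Phi_z\bigr).
\]
Since $W^{-1}$ grows at most like $e^{C|z||x|}$, we have $v\in L^2$. By \eqref{pull} and \eqref{conj},
\[
P(z,\om)v=\widetilde W^{-1}f=f.
\]
Hence $v\in V$ and $v=P(z,\om)^{-1}f$. Also $v=u_\om$ in $B_R$.

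The analytic function $z\mapsto(P(z,\om)^{-1}f)|_{B_R}$ is therefore constant on a real interval, and so it is constant. We conclude that
\[
u_\om=P(i\theta,\om)^{-1}f\quad\text{in }B_R,\qquad0<\theta\le\theta_0 .
\]
By Theorem \ref{thm:stab}, the right side is analytic in $\om$ near $\om_0$. This proves the continuation, the convergence in $L^2(B_R)$ and \eqref{match}. The curls converge by \eqref{max}. Since $R$ can be taken arbitrarily large, the proof is finished.
\end{proof}

\begin{corollary}
The Maxwell operator $m^{-1}D$ of the network has no singular continuous spectrum in $(0,\infty)$.
\end{corollary}

\begin{proof}
Let $f$ have compact support. The function $(u_\om,f)$ is the Borel transform of the spectral measure of $m^{-1}f$. By de la Vall\'ee Poussin's theorem, the singular part of this measure is concentrated where the imaginary part of the transform tends to infinity. In $(0,\infty)$ this set is countable, by Theorems \ref{thm:count} and \ref{thm:lap}. The vectors $m^{-1}f$ are dense, so the claim follows.
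\end{proof}

We call $\widetilde u=P(i\theta,\om_0)^{-1}f$ the \emph{PML extension} of $u|_{B_R}$. It decays exponentially in all directions, including those of the arms.

\begin{lemma}\label{lem:decay}
For $0<\theta\le\theta_0$, with $\cK=\cK(i\theta,\om_0)$,
\[
\|e^{c\theta|x|}\widetilde u\|+\|e^{c\theta|x|}\cK\widetilde u\|\le C\theta^{-1}\|f\| .
\]
\end{lemma}

\begin{proof}
The function
\[
w=\varphi_0^2|x|+\sum_{j\ge1}\varphi_j^2y_j
\]
is Lipschitz and satisfies $|x|/2\le w\le|x|$. It equals $y_j$ on the set where the $j$-th term of $\cK$ acts. Since that term acts within cross-sections, $\cK$ commutes with functions of $w$. Apply \eqref{CT} with $M=C/\theta$ and with $\tau$ a small multiple of $\theta$. As $f$ is supported in $B_R$, we get $\|e^{\tau w}\widetilde u\|\le C\theta^{-1}\|f\|$. The second bound follows from $e^{\tau w}\cK\widetilde u=\cK e^{\tau w}\widetilde u$.
\end{proof}

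\begin{theorem}[Convergence theorem]\label{thm:conv}
Let the network satisfy the assumptions of Section 2, and let $\om_0$ be regular, which excludes at most countably many frequencies. Let $f\in L^2(\R^3)^6$ be supported in $B_R$, and let $u$ be the limiting absorption solution of Theorem \ref{thm:lap}. For every $0<\theta\le\theta_0$ and $d\ge3$, the truncated PML problem \eqref{trunc} has a unique solution $u_d\in V_d$, and
\begin{equation}\label{err}
\|u-u_d\|_{H(\curl;B_R)^2}\le C\theta^{-2}e^{-c\theta d}\|f\| .
\end{equation}
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorem \ref{thm:stab}. Take $\chi\in C_0^\infty(B_{R+d-1})$ with $0\le\chi\le1$, $\chi=1$ on $B_{R+d-2}$ and $|\na\chi|\le2$. Then $\chi\widetilde u\in V_d$, and it vanishes on $\Sigma_d$. In $\Omega_d$ we have
\[
P_d(i\theta,\om_0)(\chi\widetilde u-u_d)=-iA(\na\chi)\widetilde u+(1-\chi)\cK\widetilde u-\cK(1-\chi)\widetilde u .
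\]
By Lemma \ref{lem:decay}, the right side has norm at most $C\theta^{-1}e^{-c\theta d}\|f\|$. Hence \eqref{stab} gives
\[
\|\chi\widetilde u-u_d\|\le C\theta^{-2}e^{-c\theta d}\|f\| .
\]
In $B_R$ we have $\chi\widetilde u=u$ by \eqref{match}, and $D(u-u_d)=\om_0m(u-u_d)$. This yields \eqref{err}.
\end{proof}

\section{Conclusion}

We have treated the time-harmonic Maxwell equations in open waveguide networks of arbitrary contrast, in a homogeneous cladding or on a substrate. Outside a countable set of frequencies, the limiting absorption solution exists, and a truncated PML problem approximates it with an error that is exponentially small in the thickness of the layer. Backward modes are handled by a correction of finite rank in each cross-section, computed from the mode problems of the straight arms.

The constants, including $\theta_0$, are not explicit in the frequency. The excluded frequencies are those with a trapped mode, a guided mode of zero flux, or a cut-off mode that is not forward. Backgrounds that guide slab modes, and elastic claddings, are not covered. In those cases a backward mode may be embedded in the continuous spectrum of the cross-section, and the contour integral \eqref{Lam} would have to be replaced.

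\end{document}
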